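\documentclass[12pt]{iopart}
\begin{document}

\title{Angular Momentum of Sound and Self-Starting Phase Conjugation of an Optical Vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ideal phase-conjugating mirror takes angular momentum $2\ell\hbar$ from each photon of a vortex of charge $\ell$. In the usual theory an axially symmetric Brillouin mirror that starts from noise is far from ideal: its fidelity is at most $1/2$ and its sound receives only $\ell\hbar$. We show that diffraction of the sound removes this limit. For a thin annular guide the noise-driven equations with an undepleted pump are solved at arbitrary gain $G$. If the radius varies along the axis, then for every guided charge the fidelity tends to $1$ and the transfer to $2\ell\hbar$, with errors exponentially small in $G$. The exponent of the fidelity error is found exactly and vanishes only for constant radius. An explicit stability bound is given for a depleted pump. For free Laguerre-Gaussian beams the conjugate wave is proved to have a higher peak first-order gain than the wave of opposite handedness.
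\end{abstract}

\vspace{1cm}

Rotational symmetry fixes the total angular momentum in a scattering event, but it does not say how the products share it. A paraxial photon with azimuthal factor $e^{i\ell\phi}$ carries orbital angular momentum ({\bf OAM}) $\ell\hbar$ \cite{Allen}. In stimulated Brillouin scattering ({\bf SBS}) it turns into a backward photon and a phonon. If the backward wave is the one an ordinary mirror would return, the phonon gets no OAM. If it is the phase conjugate, the phonon gets $2\ell\hbar$.

The second case was analysed by Okulov \cite{Okulov}. Assuming an {\it ideal} conjugator and prescribed optical fields, he obtained a helical sound wave of charge $2\ell$. The exchange of OAM with sound was later studied in plasmas \cite{Mendonca} and observed with seeded Stokes beams \cite{Gao,Zhu}. In a Brillouin mirror, however, the Stokes wave grows from thermal noise and the medium must select it.

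Starikov and Kochemasov showed that this selection fails for an isolated vortex, because Stokes waves of opposite handedness have equal gain \cite{SK}. The failure was confirmed experimentally \cite{Starikov,Kopalkin}. The usual remedy is to destroy the axial symmetry with an aberrator \cite{Kopalkin,Chen} or a distorted pump \cite{Bisson}, so that the medium no longer sees a pure vortex. Twisted fibres do select one Stokes vortex, but through a vortex-free phonon \cite{Zeng}. Conjugation of OAM fibre modes has also been reported, with a threshold that depends on the relation between charge and polarization \cite{Prabhakar}. We know of no earlier proof that a symmetric, achiral mirror can conjugate a scalar vortex from noise.

This paper gives such a mirror, and so derives the doubled angular momentum without assuming ideal conjugation. The active medium is a thin annular layer of radius $R(z)$. It will be shown that one such guide conjugates all the charges it carries, of both signs, if and only if $R$ is not constant. Equations (\ref{main1})--(\ref{main3}) state this quantitatively. Pump depletion and free beams are treated afterwards.

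The physical reason is as follows. A ray of charge $\ell$ winds around the layer at an angle $\ell/kR$ to the axis, where $k$ is the optical wavenumber. A Stokes ray that misses the exact backward direction by an angle $\vartheta$ resonates with sound of frequency $\Omega_B\cos(\vartheta/2)$. For a non-conjugate wave $\vartheta$ changes with $R$, so no single frequency is resonant along the whole guide. The conjugate wave has $\vartheta=0$ everywhere, and it alone collects the full gain.

The ingredients of this argument are known. The angular dependence of the shift was applied to fibres in \cite{Kovalev}, and mode-dependent Brillouin spectra are computed in \cite{Wisal}. A finite sound attenuation length was included in the theory of speckle conjugation in \cite{Nemkova}. A varying cross-section broadens the Brillouin line \cite{Shiraki,Wolff}, and tapers have served to feed low-threshold conjugators \cite{Shalev}. What is new here is a broadening of every line {\it except} the conjugate one, together with the resulting bounds.

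Let $u=E_p$ be the pump envelope, $w=E_s^*$ the complex conjugate of the Stokes envelope, and $Q$ the scaled sound envelope. With $k_p\approx k_s=k$ and the optical transit time neglected, the scalar parabolic equations \cite{Zeldovich,Boyd} read
\begin{eqnarray}
\frac{\partial u}{\partial z}-\frac{i}{2k}\Delta_\bot u=-\frac{g}{2}\,Q\,w^*, \label{pump}\\
\frac{\partial w}{\partial z}-\frac{i}{2k}\Delta_\bot w=-\frac{g}{2}\,Q\,u^*, \label{stokes}\\
\frac{2}{\Gamma}\frac{\partial Q}{\partial t}+\Lambda\left(\frac{\partial}{\partial z}-\frac{i}{4k}\Delta_\bot\right)Q+Q=u\,w+f, \label{sound}
\end{eqnarray}
where $g>0$ is the gain coefficient, $\Gamma$ is the Brillouin linewidth, $\Lambda=2v_a/\Gamma$ is the attenuation length of sound, $v_a$ is its speed, and $\Omega_B=2kv_a$. The thermal force $f$ is a circular Gaussian noise, white in space and time, of strength proportional to $1/g$ at uniform temperature. The pump enters at $z=0$, and $w=0$ at the far end $z=L$. The Laplacian in (\ref{sound}) describes diffraction of sound of wavenumber $2k$. It is absent from the equations of \cite{Okulov}.

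Let the pump have charge $\ell$, and let $N_m$ be the mean output photon flux in the harmonic $w\propto e^{im\phi}$. The conjugate wave has $m=\ell$, and an ordinary reflection has $m=-\ell$. A Stokes photon in harmonic $m$ carries $-m\hbar$ in the laboratory frame and leaves $(\ell+m)\hbar$ to the sound. The fidelity $K$ and the mean transfer $J$ per scattered photon are
\begin{equation}
K=\frac{N_\ell}{\sum_m N_m},\qquad J=\hbar\,\frac{\sum_m(\ell+m)N_m}{\sum_m N_m}.
\label{KJ}
\end{equation}
With a single radial mode, $K$ is the usual overlap fidelity. Otherwise it is an upper bound for it.

Consider first any axially symmetric mirror without diffraction of sound. Take an undepleted pump $u=U(r,z)e^{i\ell\phi}$ and put $Q=e^{i\ell\phi}\tilde Q$, $f=e^{i\ell\phi}\tilde f$. The factor $e^{i\ell\phi}$ then cancels from (\ref{stokes}) and (\ref{sound}). The remaining equations and the statistics of $\tilde f$ are invariant under $\phi\to-\phi$. Hence $N_m=N_{-m}$, and for $\ell\neq0$
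\begin{equation}
K\le \frac12,\qquad J=\ell\hbar
\label{nogo}
\end{equation}
at any gain. This is the obstruction of \cite{SK}. Started from noise, the equations of \cite{Okulov} thus give half of the ideal transfer.

Now keep the diffraction of sound and confine both waves to the annular layer. The model rests on three assumptions.

(i) The layer guides one radial mode of light and one of sound, and $R(z)$ varies adiabatically. The optical harmonics $|m|\le M$ are guided throughout, with $M\ge1$ and $|\ell|\le M$. The layer is thin compared with $R/M$, so the radial profiles do not depend on the harmonic. Projection on these profiles replaces $\Delta_\bot$ by $R^{-2}\partial_\phi^2$ and puts the mode area into $g(z)$.

(ii) The Brillouin frequency of the vortex-free pair $\ell=m=0$ has the same value $\Omega_B$ in every cross-section. This is a design condition, to be met for example by adjusting strain or layer thickness. It absorbs the curvature shift common to all harmonics and refers to no particular vortex.

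(iii) The length $\Lambda$ is short compared with the gain length and with the scale on which $R$ varies. Thus $\Lambda\partial_z$ in (\ref{sound}) is kept where it acts on the propagation phases and dropped where it acts on slow amplitudes.

Put $\theta(z)=\int_0^z dz'/(2kR^2)$. For an undepleted pump of flux $P$ write
\begin{eqnarray}
u=\sqrt P\,e^{i\ell\phi-i\ell^2\theta},\qquad w=\sum_m w_m\,e^{im\phi-im^2\theta}, \nonumber\\
Q=\sum_m Q_m\,e^{i(\ell+m)\phi-i(\ell^2+m^2)\theta},
\label{expand}
\end{eqnarray}
and expand $f$ in the same way as $Q$. On the phase factor of $Q_m$, the bracket in (\ref{sound}) gives
\begin{equation}
-\frac{i(\ell^2+m^2)}{2kR^2}+\frac{i(\ell+m)^2}{4kR^2}=-\frac{i\,n^2}{4kR^2},\qquad n=m-\ell .
\label{square}
\end{equation}
Optical and acoustic diffraction cancel exactly for the conjugate wave, and only for it. A Fourier component $\propto e^{-i\Gamma\delta t/2}$, with dimensionless detuning $\delta$, therefore obeys
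\begin{eqnarray}
\frac{dw_m}{dz}=-\frac{g}{2}\,\chi_n\,(Pw_m+\sqrt P f_m),\qquad
\chi_n=\frac{1}{1-i(\delta+n^2\varepsilon)}, \label{mode}\\
\varepsilon(z)=\frac{\Lambda}{4kR^2}=\frac{\Omega_B}{4\Gamma k^2R^2}. \label{eps}
\end{eqnarray}
The solution with $w_m(L)=0$ has
\begin{equation}
w_m(0)=\frac{\sqrt P}{2}\int_0^L g\,\chi_n f_m\,\exp\left[\frac P2\int_0^z g\chi_n\,dz'\right]dz .
\end{equation}
Let $F(y)=1/(1+y^2)$. Since $|\chi_n|^2={\rm Re}\,\chi_n=F(\delta+n^2\varepsilon)$, the mean square of this expression is the integral of a total derivative, as in the single-mode theory \cite{Boyd}. This gives
\begin{equation}
N_m=N_*\int_{-\infty}^{\infty}\left[e^{G_n(\delta)}-1\right]d\delta,\qquad
G_n(\delta)=G\,\langle F(\delta+n^2\varepsilon)\rangle ,
\label{flux}
\end{equation}
where $N_*$ does not depend on $m$, $G=P\int_0^Lg\,dz$, and $\langle\cdot\rangle$ is the average over $z$ with weight $gP/G$. The relative peak gain of a harmonic is
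\begin{equation}
\kappa_n=\max_\delta\,\langle F(\delta+n^2\varepsilon)\rangle,\qquad \kappa_0=1,\qquad\kappa_{-n}=\kappa_n .
\label{kappa}
\end{equation}

If $R$ is constant, the curves $G_n(\delta)$ are translates of one another. All $N_m$ are then equal, so $K=1/(2M+1)$ and again $J=\ell\hbar$.

If $R$ is {\it not} constant, the following statements hold for every $|\ell|\le M$. First, at any gain,
\begin{equation}
1>\kappa_1\ge\kappa_2\ge\dots\,,\qquad N_m<N_\ell\quad(m\ne\ell).
\label{main1}
\end{equation}
Secondly, for $G\ge4$ and $n\ne0$,
\begin{equation}
\frac{N_{\ell+n}}{N_\ell}\le\sigma_n\equiv\frac{2\sqrt G}{\kappa_n}\left(e^{\kappa_nG}-1\right)e^{-G}.
\label{main2}
\end{equation}
Thirdly, for $G\ge4$,
\begin{equation}
1-K\le\frac{4M\sqrt G}{\kappa_1}\,e^{-(1-\kappa_1)G},\qquad
|J-2\ell\hbar|\le\hbar\sum_{n=M-|\ell|+1}^{M+|\ell|}n\,\sigma_n .
\label{main3}
\end{equation}
The exponent in the first bound is exact: $-G^{-1}\ln(1-K)\to1-\kappa_1$ as $G\to\infty$ in (\ref{flux}).

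To prove (\ref{main1}), note that the maximum in (\ref{kappa}) is attained, since the function is continuous and vanishes at infinity. It equals $1$ only if $\delta+n^2\varepsilon=0$ along the whole guide, which is impossible for $n\ne0$. Writing $\delta=-n^2y$ gives $\kappa_n=\max_y\langle F(n^2(\varepsilon-y))\rangle$, which does not increase with $|n|$. Next, Jensen's inequality gives
\begin{equation}
e^{G_n(\delta)}-1\le\left\langle e^{GF(\delta+n^2\varepsilon)}-1\right\rangle .
\end{equation}
It is strict for $\delta>0$, where $F(\delta+n^2\varepsilon)$ varies with $z$. Integrating over $\delta$, and shifting $\delta$ at each $z$, yields $N_m<N_\ell$.

For (\ref{main2}), observe that all the lines have the same area, $\int G_n\,d\delta=\pi G$. Since $(e^y-1)/y$ increases with $y$,
\begin{equation}
N_{\ell+n}\le\frac{\pi N_*}{\kappa_n}\left(e^{\kappa_nG}-1\right).
\label{upper}
\end{equation}
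For the conjugate wave, the set where $GF(\delta)>y$ has length $2\sqrt{(G-y)/y}$. Therefore
\begin{eqnarray}
\frac{N_\ell}{N_*}=2\int_0^Ge^y\sqrt{\frac{G-y}{y}}\,dy
\ge\frac{2e^G}{\sqrt G}\int_0^Ge^{-s}\sqrt s\,ds\ge\frac{\pi e^G}{2\sqrt G}.
\label{lower}
\end{eqnarray}
The last step uses $\sqrt s\le s/2$ for $s\ge4$, so that the integral is at least $\sqrt\pi/2-5e^{-4}/2>\pi/4$. Dividing (\ref{upper}) by (\ref{lower}) proves (\ref{main2}).

There are $2M$ non-conjugate harmonics and $\sigma_n\le\sigma_1$, which gives the first bound in (\ref{main3}). For the second, write
\begin{equation}
J-2\ell\hbar=\hbar\,\frac{\sum_n nN_{\ell+n}}{\sum_nN_{\ell+n}} .
\end{equation}
By (\ref{flux}), $N_{\ell+n}$ is even in $n$, so the terms with $|n|\le M-|\ell|$ cancel in pairs. The others are bounded by (\ref{main2}).

It remains to check the exponent. For any $\nu>0$ we have $G_1(\delta)\ge(\kappa_1-\nu)G$ on an interval that does not depend on $G$. At least one of the harmonics $\ell\pm1$ is guided, and $\sum N_m\le(2M+1)\pi N_*e^G$ by (\ref{upper}). Thus $1-K\ge C_\nu e^{-(1-\kappa_1+\nu)G}$ for large $G$, with $C_\nu>0$. This completes the proof.

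The simplest such mirror has two uniform sections of radii $R_1<R_2$. Each supplies half of the gain, and the adiabatic joint supplies a negligible part. Condition (ii) then amounts to matching one pair of frequencies. Put $b=(\varepsilon_1-\varepsilon_2)/2$ and $b_n=n^2b$, measure $\delta$ from the midpoint of the two resonances, and let $y=1+\delta^2+b_n^2$. Then
\begin{equation}
\frac{G}{G_n(\delta)}=y-4b_n^2+\frac{4b_n^2(1+b_n^2)}{y}.
\end{equation}
Minimizing over $y\ge1+b_n^2$ gives
\begin{equation}
\kappa_n=\frac1{1+b_n^2}\quad\left(b_n^2\le\frac13\right),\qquad
\kappa_n=\frac{b_n+\sqrt{1+b_n^2}}{4b_n}\quad\left(b_n^2\ge\frac13\right).
\label{two}
\end{equation}
For large $b_n$ the conjugate wave has twice the gain of its competitor. The familiar advantage of a speckle pump \cite{Zeldovich} is thus obtained with no speckle. For $b^2\le1/3$ this design is {\it optimal}. Indeed, for any profile with $R_1\le R\le R_2$, the choice $\delta=-(\varepsilon_1+\varepsilon_2)/2$ in (\ref{kappa}) shows that $\kappa_1\ge1/(1+b^2)$.

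As an illustration of the formulas take $G=25$, $M=8$, $R_2=2R_1$ and $kR_1=40$. The last value means $R_1\approx7\,\mu$m at wavelength $1.55\,\mu$m and refractive index $1.45$. For a narrow line with $\Omega_B/\Gamma=10^4$ one finds $b=0.586$, $\sigma_1<0.023$ and $\sigma_2<1.3\times10^{-4}$. Then $1-K\le2\sigma_1+14\sigma_2$, so $K>0.95$ for all 17 charges, against $K=1/17$ in a uniform guide. The doubled transfer is less demanding. For $\Omega_B/\Gamma=10^3$ one has $\sigma_4<1.1\times10^{-3}$ and $\sigma_5<2.6\times10^{-4}$, whence $|J-2\ell\hbar|<0.03\,\hbar$ for $|\ell|\le5$.

The selection tolerates departures from (i) and (ii). Suppose that the true coupling of each harmonic differs from $g$ by a fraction at most $e_1$, and that its resonance is displaced by at most $e_2\Gamma/2$. Since $F\le1$ and $|F'|<2/3$, each $G_n(\delta)$ changes by at most $G(e_1+2e_2/3)$. The conjugate wave keeps the largest peak gain whenever $2e_1+4e_2/3<1-\kappa_1$.

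Let us now allow the pump to be depleted. With $f=0$ and a steady input at $z=L$, the annular model has the exact nonlinear solution
\begin{equation}
u=A\,e^{i\ell\phi-i\ell^2\theta},\qquad w=B\,e^{i\ell\phi-i\ell^2\theta},\qquad Q=AB\,e^{2i\ell\phi-2i\ell^2\theta}.
\label{helix}
\end{equation}
The positive amplitudes obey the plane-wave equations $A'=-gAB^2/2$ and $B'=-gBA^2/2$, whose solution is classical \cite{Tang}:
\begin{equation}
B^2=\frac{P\rho(1-\rho)}{\exp[(1-\rho)P\int_0^zg\,dz']-\rho},\qquad A^2=B^2+P(1-\rho),
\end{equation}
where $\rho=B^2(0)/P<1$ is the reflectivity. This is the sound helix of charge $2\ell$ with its longitudinal dependence. Define $G$ and $\kappa_n$ as before, with $gA^2$ in place of $gP$. The conjugate wave is amplified by $e^G$, and $\kappa_n<1$ still holds for $n\neq0$.

Add to $u$ and $w$ small terms $\alpha(z)$ and $\beta(z)$, each multiplied by $e^{im\phi-im^2\theta+\lambda t}$, with $m\ne\ell$, ${\rm Re}\,\lambda\ge0$ and $\alpha(0)=0$. The pump term is needed because the new sound wave scatters the strong Stokes wave. There is also a coupling to the harmonic $2\ell-m$, which oscillates as $e^{2in^2\theta}$. We drop it under the usual condition $gPkR^2\ll1$ of waveguide conjugation theory \cite{Hellwarth}. This leaves
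\begin{equation}
\alpha'=-\frac g2\chi BY,\qquad \beta'=-\frac g2\chi AY,\qquad Y=A\beta+B\alpha,
\label{lin}
\end{equation}
with $\chi=(1+2\lambda/\Gamma-in^2\varepsilon)^{-1}$. We shall show that, whenever $\eta_n<1$,
\begin{equation}
|\beta(0)|^2\le\frac{e^{\kappa_nG}}{(1-\eta_n)^2}\,|\beta(L)|^2,\qquad
\eta_n=\frac{\rho\sqrt{\kappa_nG(\kappa_nG+2)}}{4(1-\rho)} .
\label{depl}
\end{equation}
The factor $e^{-(1-\kappa_n)G}$ of discrimination therefore survives depletion. Taking $\beta(L)=0$ shows also that no non-conjugate harmonic can grow spontaneously in time.

Put $h={\rm Re}\,\chi$, so that $|\chi|^2\le h\le1$, and put $d\tau=gA^2dz$. For imaginary $\lambda$ the definition (\ref{kappa}) gives $\int h\,d\tau\le\kappa_nG$. For ${\rm Re}\,\lambda>0$, $h$ is $F$ convolved in the detuning with a Lorentzian of unit area, so the same bound holds. From (\ref{lin}),
\begin{equation}
(|\alpha|^2+|\beta|^2)'=-gh|Y|^2,
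\end{equation}
and hence $\int g|\chi Y|^2dz\le|\beta(0)|^2$. Also $\int gB^2dz=\ln[P/A^2(L)]\le\rho/(1-\rho)$. The Cauchy-Schwarz inequality applied to the first of equations (\ref{lin}) now gives
\begin{equation}
|\alpha(z)|\le\frac12\sqrt{\frac{\rho}{1-\rho}}\;|\beta(0)| .
\label{alpha}
\end{equation}
The second equation integrates to
\begin{equation}
\beta(L)\,e^{\frac12\int_0^G\chi\,d\tau}=\beta(0)-\frac12\int_0^G\chi\,\frac BA\,\alpha\;e^{\frac12\int_0^\tau\chi\,d\tau'}\,d\tau .
\label{duhamel}
\end{equation}
Here $B=\sqrt{P\rho}\,e^{-\tau/2}$ and $A\ge\sqrt{P(1-\rho)}$. Let $E=\exp[-\frac12\int_0^\tau(1-h)\,d\tau']\le1$. By (\ref{alpha}), the last term of (\ref{duhamel}) has modulus at most
\begin{equation}
\frac{\rho\,|\beta(0)|}{4(1-\rho)}\int_0^G\sqrt h\,E\,d\tau .
\end{equation}
We have $\int hE\,d\tau\le\kappa_nG$ and $\int(1-h)E\,d\tau\le2$, so $\int E\,d\tau\le\kappa_nG+2$. A second use of the Cauchy-Schwarz inequality bounds that term by $\eta_n|\beta(0)|$, and (\ref{depl}) follows.

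For $G=25$ and $\kappa_1=3/4$ the condition $\eta_1<1$ covers $\rho\le0.16$. If $R$ is strictly monotonic, the distribution of $\varepsilon$ has no atoms. Scaling $\varepsilon$ up at fixed $G$ and $\rho$ then sends $\kappa_1$, and with it $\eta_1$, to zero. Thus (\ref{depl}) covers any reflectivity below unity if the line is narrow enough.

Finally consider free beams in an unbounded homogeneous medium, where no condition like (ii) is needed. Here we work to first order in $g$, keep all terms on the left of (\ref{sound}), and set $f=0$. Take the Laguerre-Gaussian pump with $\ell\ge1$,
\begin{equation}
u=\frac{r^\ell e^{i\ell\phi}}{\xi^{\ell+1}}\exp\left[-\frac{r^2}{2D^2\xi}\right],\qquad \xi(z)=1+\frac{iz}{kD^2}.
\end{equation}
The product $\xi u^2$ has the same form with $(k,D^2,\ell)$ replaced by $(2k,D^2/2,2\ell)$. It is therefore annihilated by the bracket in (\ref{sound}). For the conjugate wave $w=u\,e^{-i\Gamma\delta t/2}$ the exact sound field is then
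\begin{equation}
Q=u\,w\int_0^\infty e^{-(1-i\delta)s}\,\frac{\xi(z)}{\xi(z-\Lambda s)}\,ds .
\end{equation}
Propagation and diffraction of sound thus preserve the helical profile of \cite{Okulov}, up to a factor independent of $r$, $\phi$ and $\ell$.

They do change the gain. We claim that, for every $\ell\ge1$ and every $\Lambda>0$, the peak gain of the conjugate wave is strictly greater than that of the opposite-handed wave $w\propto u(r,-\phi,z)$.

By (\ref{stokes}) the gained Stokes flux is $g\,{\rm Re}\int Q\,(uw)^*d^3r$. Decompose $u$ and $w$ into plane waves with transverse wave vectors ${\bf c}+{\bf p}$ and ${\bf c}-{\bf p}$. As in (\ref{square}), the bracket in (\ref{sound}) multiplies their product by $-i|{\bf p}|^2/k$. Pairs with the same ${\bf c}$ and $|{\bf p}|$ drive the same plane sound wave, so their amplitudes add. Put $X=2D^2|{\bf c}|^2$, $x=2D^2|{\bf p}|^2$ and $\mu=\Lambda/(2kD^2)$. Parseval's identity gives the gain, up to a factor common to the two waves, as
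\begin{equation}
\int_0^\infty\!\!\int_0^\infty e^{-X-x}\,|W(X,x)|^2\,F(\delta+\mu x)\,dX\,dx .
\label{free}
\end{equation}
Here $W$ is the polynomial factor in the product of the two angular spectra, averaged over the direction of ${\bf p}$. With the vectors written as complex numbers, this factor is proportional to $(c+p)^\ell(c-p)^\ell$ for the conjugate wave, giving $|W_+|=X^\ell$. For the other wave it is $(c+p)^\ell(c^*-p^*)^\ell$, giving
\begin{equation}
W_-=\sum_{j=0}^\ell{\ell\choose j}^2(-x)^jX^{\ell-j}=(X+x)^\ell\,{\cal P}_\ell\!\left(\frac{X-x}{X+x}\right),
\end{equation}
where ${\cal P}_\ell$ is the Legendre polynomial. Integration at fixed $X+x$ shows that $W_-$ is orthogonal, with weight $e^{-X-x}$, to all polynomials of total degree below $\ell$. It is therefore a combination of the Laguerre products ${\cal L}_j(x){\cal L}_{\ell-j}(X)$. Comparison of leading terms gives the coefficients $(-1)^{\ell-j}\ell!{\ell\choose j}$. After integration over $X$, (\ref{free}) becomes $(2\ell)!\int q_\pm(x)F(\delta+\mu x)\,dx$ with the probability densities
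\begin{equation}
q_+(x)=e^{-x},\qquad q_-(x)={2\ell\choose\ell}^{-1}\sum_{j=0}^\ell{\ell\choose j}^2{\cal L}_j^2(x)\,e^{-x}.
\label{lines}
\end{equation}

The two lines have equal areas. To compare their heights put
\begin{equation}
H_j(x)=\int_x^\infty{\cal L}_j^2(s)\,e^{-s}ds-{\cal L}_j^2(x)\,e^{-x},
\end{equation}
so that $H_0\equiv0$ and $H_j(0)=0$. For $j\ge1$,
\begin{equation}
jH_j(x)=x\,e^{-x}{\cal L}_j'(x)^2+\int_x^\infty(s-1)\,e^{-s}{\cal L}_j'(s)^2\,ds .
\end{equation}
Indeed, both sides vanish at infinity, and their derivatives agree by Laguerre's equation $x{\cal L}_j''+(1-x){\cal L}_j'+j{\cal L}_j=0$. The integral is positive for $x\ge1$. It vanishes at $x=0$ and increases on $(0,1)$, so it is positive there too. Hence $H_j(x)>0$ for all $x>0$, and by (\ref{lines})
\begin{equation}
q_-(x)<\int_x^\infty q_-(s)\,ds\qquad(x>0).
\end{equation}

We finish with the standard comparison of distributions by a contraction \cite{Shaked}. The map $T(x)=-\ln\int_x^\infty q_-\,ds$ carries the density $q_-$ into $q_+$, and $0\le T'<1$ for $x>0$. Let the opposite-handed line peak at $\delta=-\mu x_0$, where necessarily $x_0\ge0$. At the detuning $-\mu T(x_0)$ the conjugate line has height
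\begin{equation}
\int q_-(x)\,F\big(\mu[T(x)-T(x_0)]\big)\,dx>\int q_-(x)\,F\big(\mu[x-x_0]\big)\,dx ,
\end{equation}
which proves the claim.

A free focus does not complete the selection. For the Stokes mode $m=\ell-1$ the same calculation gives the line $q_+$ again. Its strength per unit power, ${\ell+m\choose\ell}2^{-\ell-m}$, equals that of $m=\ell$. The annular guide removes this competitor as well.

In summary, the doubled angular momentum of sound need not be postulated through an ideal mirror. Without diffraction of sound, a symmetric self-starting mirror is limited by (\ref{nogo}) to $K\le1/2$ and $J=\ell\hbar$. With it, a thin annular guide of non-constant radius approaches $K=1$ and $J=2\ell\hbar$ for every guided charge, at the rates (\ref{main3}), with no seed, aberrator or chiral element. These results belong to scalar paraxial theory with a pump of definite charge, and the guide must satisfy (i)--(iii). The fidelity bound assumes an undepleted pump. With depletion we have bounded the linear response of the conjugate state, and the fully nonlinear noise-driven problem remains open. For free beams the preference for the conjugate handedness is established to first order in the gain only.

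\end{document}
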